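\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On the closability of semibounded Toeplitz forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Yafaev, a semibounded Toeplitz form is closable in $\ell^2(\Z_+)$ exactly when the measure representing its entries is absolutely continuous. We give a short proof that needs neither the F.~and M.~Riesz theorem nor any other result on analytic functions. It uses only elementary Hilbert space geometry and the fact that a measure is determined by its Fourier coefficients. The same method gives the domain of the closed form and the corresponding criterion for Wiener--Hopf forms.
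\end{abstract}

\subjclass[2020]{Primary 47A07, 47B35; Secondary 42A70, 47B25}

\maketitle

\section{INTRODUCTION. MAIN RESULTS}

\noindent{\bf 1.1.}
Let $\D$ be the set of finitely supported sequences $g=(g_0,g_1,\ldots)$, and let $\|g\|$ be the norm in $\ell^2(\Z_+)$. Any sequence $\{t_n\}_{n\in\Z}$ with $t_{-n}=\overline{t_n}$ defines a Toeplitz form
\begin{equation}\label{form}
t[g,g]=\sum_{n,m\geq 0}t_{n-m}\,g_m\overline{g_n},\qquad g\in\D .
\end{equation}
We assume throughout that it is semibounded: for some $\gamma\in\R$,
\begin{equation}\label{semi}
t[g,g]\geq\gamma\|g\|^2,\qquad g\in\D .
\end{equation}
The form is called \emph{closable} if, for $g^{(k)}\in\D$ and $k,l\to\infty$,
\begin{equation}\label{clos}
\|g^{(k)}\|\to0,\quad t[g^{(k)}-g^{(l)},g^{(k)}-g^{(l)}]\to0
\quad\Longrightarrow\quad t[g^{(k)},g^{(k)}]\to0 .
\end{equation}
This is the property that allows one to associate a self-adjoint Toeplitz operator with the form; see \cite{BS}.

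\medskip
\noindent{\bf 1.2.}
The closability criterion is stated in terms of the measure supplied by the following classical theorem (see \cite[\S5.1]{Akh}).

\begin{theorem}[F.~Riesz, Herglotz]\label{RH}
The form \eqref{form} is non-negative precisely when there is a finite non-negative Borel measure $M$ on the unit circle $\T$ with
\begin{equation}\label{mom}
t_n=\int_\T z^{-n}\,dM(z),\qquad n\in\Z .
\end{equation}
\end{theorem}

Let $\bm$ be the Lebesgue measure on $\T$, normalized by $\bm(\T)=1$. Applying Theorem~\ref{RH} to $t[g,g]-\gamma\|g\|^2$, we see that under condition \eqref{semi} the representation \eqref{mom} holds with a real measure $M\geq\gamma\bm$. This measure is unique, because trigonometric polynomials are dense in $C(\T)$.

The purpose of this note is to give a simple proof of the main result of \cite{YaT}.

\begin{theorem}[Yafaev]\label{main}
Assume \eqref{semi}, and let $M$ be the measure in \eqref{mom}. The form \eqref{form} is closable in $\ell^2(\Z_+)$ if and only if $M$ is absolutely continuous with respect to $\bm$.
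\end{theorem}

The substantial part is ``only if''. In \cite{YaT}, and again in the survey \cite{YaS}, it is deduced from the F.~and M.~Riesz theorem on analytic measures. Theorem~\ref{main} is also contained in later work of Jury and Martin \cite{JM1,JM2} and of Bal, Martin and Naderi \cite{BMN}. These authors use reproducing kernel spaces of Cauchy transforms to compare the Lebesgue decomposition of a measure with Simon's decomposition \cite{Si} of its form.

\medskip
\noindent{\bf 1.3.}
Our proof is based on the vectors $u_j$ that represent the functionals $g\mapsto g_j$ in the scalar product of the form. A one-line computation shows that the measures $|u_j|^2dM$ have only finitely many non-zero Fourier coefficients. Closability means that the $u_j$ form a complete system, and the theorem follows.

For $j=0$ this computation is a well-known device of Helson and Lowdenslager \cite{HL}; see also \cite[Chapter~4]{Hof}. What we add is to apply it to all the coefficient functionals at once, after which no function theory is left to do. The easy ``if'' part is proved essentially as in \cite[\S2.4]{YaS}.

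Section~2 contains the whole proof. In Section~3 we compare it with other approaches and give two further applications of the method.

\section{PROOF OF THEOREM~\ref{main}}

\noindent{\bf 2.1.}
Adding $\delta\|g\|^2$ to the form replaces $M$ by $M+\delta\bm$ and affects neither closability nor absolute continuity. So we may take $\gamma=1$, and then $M\geq\bm$. In particular, every $f\in L^2(M)$ defines an element of $L^2(\bm)$ of no larger norm.

Let $H$ be the closure in $L^2(M)$ of the polynomials $p(z)=\sum_{n\geq0}g_nz^n$, $g\in\D$. By \eqref{mom},
\[
\|g\|^2=\int_\T|p|^2\,d\bm,\qquad t[g,g]=\int_\T|p|^2\,dM .
\]
Thus a sequence $g^{(k)}$ is Cauchy for the form exactly when its polynomials converge in $L^2(M)$ to some $f\in H$. In that case $\|g^{(k)}\|^2\to\int|f|^2d\bm$ and $t[g^{(k)},g^{(k)}]\to\int|f|^2dM$. Hence definition \eqref{clos} says that
\begin{equation}\label{C}
f\in H,\quad f=0\ \ \bm\text{-a.e.}\quad\Longrightarrow\quad f=0\ \ M\text{-a.e.}
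\end{equation}
This certainly holds if $M$ is absolutely continuous, which proves the ``if'' part.

\medskip
\noindent{\bf 2.2.}
Since $M\geq\bm$, the Fourier coefficients $\wh f(j)=\int fz^{-j}d\bm$ are continuous linear functionals on $H$. For $j<0$ they vanish on polynomials and therefore on $H$. For $j\geq0$, let $u_j\in H$ be the representing vector:
\begin{equation}\label{rep}
\int_\T f\,\overline{u_j}\,dM=\wh f(j),\qquad f\in H .
\end{equation}

\begin{lemma}\label{key}
We have $|u_j|^2dM=q_j\,d\bm$, where $q_j$ is a trigonometric polynomial of degree at most $j$.
\end{lemma}

\begin{proof}
Clearly $zH\subset H$, so we may put $f=z^nu_j$ in \eqref{rep}. For $n>j$ this gives
\[
\int_\T z^n|u_j|^2\,dM=\wh{u_j}(j-n)=0 .
\]
By complex conjugation, the integral also vanishes for $n<-j$. It remains to recall that a measure is determined by its Fourier coefficients.
\end{proof}

\noindent{\bf 2.3.}
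Now suppose that \eqref{C} holds. If $f\in H$ is orthogonal to all the $u_j$, then all its Fourier coefficients vanish. So $f=0$ $\bm$-a.e., and $f$ is the zero vector of $H$ by \eqref{C}. Thus linear combinations of the $u_j$ are dense in $H$.

Let $X\subset\T$ be a Borel set with $\bm(X)=0$. By Lemma~\ref{key}, each $u_j$ vanishes $M$-a.e.\ on $X$. The same is then true of every element of $H$, in particular of the constant function $1$. Hence $M(X)=0$, and Theorem~\ref{main} is proved. \qed

\section{DISCUSSION}

\noindent{\bf 3.1.}
Let us explain why the F.~and M.~Riesz theorem is no longer needed. In \cite{YaT} one computes the adjoint of the map $g\mapsto p\in L^2(M)$ and obtains, for a dense set of functions $u$, information on half of the Fourier coefficients of the \emph{complex} measure $u\,dM$. The F.~and M.~Riesz theorem compensates for the missing half. Lemma~\ref{key} also starts from one-sided information, but about a \emph{positive} measure, and so the other half comes from conjugation.

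Two other classical results lead from \eqref{C} to absolute continuity. The first, a part of the Szeg\H{o}--Kolmogorov--Krein theory, implies that $H$ contains the indicator of every Lebesgue null set. It is obtained from the F.~and M.~Riesz theorem, from the Helson--Lowdenslager argument continued through several more steps, or from a construction of special analytic functions; see \cite[Chapter~4]{Hof} and compare \cite{Ok,Hol}. The second is Kolmogorov's theorem \cite{Ko} that the condition $\bigcap_n z^nH=\{0\}$ forces $M$ to be absolutely continuous. It rests on the Wold decomposition. Either result already contains the difficulty of Theorem~\ref{main}. In Section~2 the three-line Lemma~\ref{key} takes their place. No auxiliary function has to be constructed, and neither the space $H$ nor the measure $M$ has to be decomposed.

\medskip
\noindent{\bf 3.2.}
The vector $u_0$ also gives the domain of the closed form. Let $H^2$ be the set of $f\in L^2(\bm)$ with $\wh f(j)=0$ for $j<0$. The next result was obtained for Muckenhoupt weights in the 2016 preprint of \cite{YaT}. A proof for all weights, by means of outer functions and Smirnov's theorem, is given in \cite[\S3.1]{YaS}.

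\begin{theorem}\label{dom}
Let $dM=w\,d\bm$ with $w\in L^1(\bm)$ and $w\geq1$. Then $H=H^2\cap L^2(M)$. In other words, the closure of the form \eqref{form} equals $\int|\sum_n g_nz^n|^2dM$, and its domain consists of all $g\in\ell^2(\Z_+)$ for which this integral is finite.
\end{theorem}

\begin{proof}
We have seen that $H\subset H^2\cap L^2(M)$. By Lemma~\ref{key}, $|u_0|^2w$ equals a constant $c$ almost everywhere, and $c>0$ since $u_0\neq0$. Put $v=\overline{u_0}\,w$, so that $u_0v=c$ and $|v|^2=cw\in L^1(\bm)$. Taking $f=z^n$, $n\geq1$, in \eqref{rep}, we find that $\wh v(-n)=0$. Thus $v\in H^2$.

Let $f\in H^2\cap L^2(M)$ and $h=fv/c$. As a product of two functions in $H^2$, the function $h$ has no Fourier coefficients of negative index. Moreover, $|h|^2=|f|^2w/c\in L^1(\bm)$, so that $h\in H^2$. The partial sums $h_N$ of its Fourier series are polynomials, whence $u_0h_N\in H$. Since $f=u_0h$, we have
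\[
\int_\T|f-u_0h_N|^2\,dM=c\int_\T|h-h_N|^2\,d\bm\to0 ,
\]
and therefore $f\in H$.
\end{proof}

\noindent{\bf 3.3.}
The analogue of Theorem~\ref{main} for Wiener--Hopf forms was established in \cite{YaW}, where a continuous version of the F.~and M.~Riesz theorem had to be proved first. The argument of Section~2 applies directly. Put
\[
(Fg)(\lambda)=(2\pi)^{-1/2}\int_\R e^{ix\lambda}g(x)\,dx .
\]
By the Bochner--Schwartz theorem (see \cite[Theorem~1.2]{YaW}), every semibounded Wiener--Hopf form becomes one of the forms below after adding a multiple of $\|g\|^2$.

\begin{theorem}\label{WH}
Let $\mathsf M$ be a Borel measure on $\R$ that dominates the Lebesgue measure and satisfies $\int(1+\lambda^2)^{-r}d\mathsf M(\lambda)<\infty$ for some $r$. The form $\int|Fg|^2d\mathsf M$, $g\in C_0^\infty(\R_+)$, is closable in $L^2(\R_+)$ if and only if $\mathsf M$ is absolutely continuous.
\end{theorem}

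\begin{proof}
Let $H$ now be the closure of $FC_0^\infty(\R_+)$ in $L^2(\mathsf M)$. By the Plancherel theorem, closability again means \eqref{C}, with $d\lambda$ and $\mathsf M$ in place of $\bm$ and $M$. This gives the ``if'' part.

The space $H$ is invariant under multiplication by $e^{is\lambda}$, $s\geq0$, and $F^{-1}$ maps it continuously into $L^2(\R_+)$. For $\varphi\in C_0^\infty(\R_+)$, let $u_\varphi\in H$ represent the functional $f\mapsto(F^{-1}f,\varphi)_{L^2(\R_+)}$. If $s>0$ lies to the right of the support of $\varphi$, then
\[
\int_\R e^{is\lambda}|u_\varphi|^2\,d\mathsf M=\int_s^\infty(F^{-1}u_\varphi)(x-s)\,\overline{\varphi(x)}\,dx=0 .
\]
By conjugation, the finite measure $|u_\varphi|^2d\mathsf M$ has a compactly supported Fourier transform. Hence it is absolutely continuous.

If the form is closable, then the $u_\varphi$ span a dense subspace of $H$, as in Subsection~2.3. So all elements of $H$ vanish $\mathsf M$-a.e.\ on any Borel set $X$ of Lebesgue measure zero. For a fixed non-zero $g\in C_0^\infty(\R_+)$, the countably many functions $(Fg)(\lambda-\kappa)$, $\kappa\in\mathbb Q$, belong to $H$ and have no common zero. Therefore $\mathsf M(X)=0$.
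\end{proof}

\end{document}
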